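\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Gu}{\widehat{G}^{\mathrm{u}}_{\mathrm{gen}}}
\newcommand{\dm}{d^{\times}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Local integral transforms via the Kirillov model]{Local integral transforms and spectral decomposition via the Kirillov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

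\begin{abstract}
We give a short proof of the theorem of Blomer, Jana and Nelson that computes and inverts the local integral transform in the shifted convolution problem for $\GL(2)$. It uses no Bessel distributions and does not quote the Whittaker--Plancherel theorem. We also recover their global spectral decompositions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motohashi's formula}
For a suitable weight $V$, Motohashi \cite{Mo} proved an identity of the shape
\[
\int_{\mathbb{R}}|\zeta(\tfrac12+it)|^4V(t)\,dt=\text{main term}+\sum_j\frac{L(\frac12,\psi_j)^3}{L(1,\psi_j,\Ad)}\check V(t_j)+\cdots,
\]
in which $\psi_j$ runs through the Maa{\ss} cusp forms of level one and the dots stand for the rest of the spectrum. Much of its value comes from the fact that $V\mapsto\check V$ is an explicit integral transform. The same is true of the expansion of the shifted convolution sum $\sum_n\tau(n)\tau(n+b)V(n/b)$ on which it rests. With Hecke eigenvalues of Maa{\ss} forms in place of $\tau$, Blomer and Harcos \cite{BH} obtained an exact spectral expansion, but no formula for the transform. This was supplied by Blomer, Jana and Nelson \cite{BJN}. The theorem at the centre of their paper expresses the transform through local $\gamma$-factors, over any local field of characteristic zero, and inverts it.

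Their proof derives the transform from the Mellin transform of the Bessel distribution \cite{CPS}, which is computed by approximating distribution vectors. The inversion starts from the pointwise Whittaker--Plancherel theorem of Wallach \cite{Wa} and Delorme \cite{De}, and rearranges it using Sobolev bounds for Whittaker functions that are uniform in the representation. None of these tools is visible in the result.

\begin{quest}
Can the transform and its inverse be read off from the local functional equation and the definition of the Plancherel measure?
\end{quest}

We show that they can. The main point of this paper is the resulting proof of Theorem \ref{thm1}. We then derive the three companion theorems of \cite{BJN}, keeping their numbering.

\subsection{Local integral transforms}
Let $F$ be a local field of characteristic zero with a nontrivial additive character $\psi$, and let $G=\PGL_2(F)$. Write $\Gu$ for the set of generic irreducible unitary representations, each realized in its $\psi$-Whittaker model. Measures and inner products are those of \cite{BJN}; see \S\S\ref{sec21}--\ref{sec22}. Fix $\pi_1,\pi_2\in\Gu$, where $\pi_i$ is $\vartheta_i$-tempered and $\pi_2=\I(\chi_2)$ is a principal series representation. Put
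\[
\delta:=\vartheta_1+\max(0,-\Re\chi_2)\leq\vartheta_1+\vartheta_2,
\]
and assume $\delta<1/2$. Take $W_i\in\pi_i$ with $W_i(a(\cdot))\in C_c^\infty(F^\times)$, and let $f_2\in\I(\chi_2)$ be the vector whose Jacquet integral $\int_Ff_2(wn(x)g)\psi(-x)\,dx$, analytically continued in $\chi_2$, is $W_2(g)$. The two weights to be compared are
\begin{align}
h(y_1,y_2)&:=W_1(a(y_1))\overline{W_2(a(y_2))},\label{defh}\\
h^\vee(\pi,y)&:=\sum_{W\in\B(\pi)}W(a(y))\int_{N\backslash G}W_1(g)\overline{f_2(g)W(g)}\,dg,\label{defhvee}
\end{align}
where $\B(\pi)$ is an orthonormal basis of $K$-isotypic vectors.

\begin{theorem}\label{thm1}
\textup{(1)} If $\pi\in\Gu$ is $\vartheta$-tempered, $\delta<\sigma<1/2-\vartheta$ and $y\in F^\times$, then
\begin{align*}
h^\vee(\pi,y)&=\int_{\Re\chi=\sigma}\gamma(\tfrac12,\pi\otimes\chi)\,\gamma(1,\pi_1\otimes\overline{\chi_2}^{-1}\chi^{-1})\\
&\quad\times\int_{F^\times}h\big(yt,y(t-1)\big)\chi^{-1}(t)\,\overline{\chi_2}\Big(\frac{t-1}{t}\Big)\Big|\frac{t}{t-1}\Big|^{1/2}\dm t\,d\chi.
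\end{align*}
The $\chi$-integrand is holomorphic for $\delta<\Re\chi<1/2-\vartheta$.

\textup{(2)} If $y_1,y_2\in F^\times$ are distinct and $0<\sigma<1/2$, then
\begin{align*}
h(y_1,y_2)&=\frac{\overline{\chi_2}(y_1/y_2)\sqrt{|y_1y_2|}}{|y_1-y_2|}\int_{\Re\chi=\sigma}\chi\Big(1-\frac{y_2}{y_1}\Big)\gamma(1,\pi_1\otimes\overline{\chi_2}\chi^{-1})\\
&\quad\times\int_{\Gu}h^\vee(\pi,y_1-y_2)\,\gamma(\tfrac12,\pi\otimes\chi)\,d\pi\,d\chi.
\end{align*}
The $\chi$-integrand extends to an entire function.

In both parts, each integral converges absolutely in the order written.
\end{theorem}

This contains \cite[Theorem 1]{BJN}, both parts of which presuppose $\vartheta_1+\vartheta_2<1/2$. For moments of $L$-functions one integrates over the shift, putting
\[
H(y,\chi_0):=\int_{F^\times}h(z,yz)\chi_0(z)\,\dm z,\qquad
h^\sharp(\pi,\chi_0):=\int_{F^\times}h^\vee(\pi,z)\chi_0(z)\,\dm z.
\]

\begin{theorem}\label{thm2}
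\textup{(1)} If $\pi$ is $\vartheta$-tempered and $\max(\delta,-\Re\chi_0)<\sigma<1/2-\vartheta$, then
\begin{align*}
h^\sharp(\pi,\chi_0)&=\int_{\Re\chi=\sigma}\gamma(\tfrac12,\pi\otimes\chi)\,\gamma(1,\pi_1\otimes\overline{\chi_2}^{-1}\chi^{-1})\\
&\quad\times\int_{F^\times}H(y,\chi_0)\,(\chi_0\chi)(1-y)\,\overline{\chi_2}(y)\frac{\sqrt{|y|}}{|1-y|}\,\dm y\,d\chi.
\end{align*}

\textup{(2)} If $y\neq0,1$, $\Re\chi_0>-1/2$ and $0<\sigma<1/2$, then
\begin{align*}
H(y,\chi_0)&=\frac{\overline{\chi_2}^{-1}(y)\sqrt{|y|}}{\chi_0(1-y)|1-y|}\int_{\Re\chi=\sigma}\chi(1-y)\,\gamma(1,\pi_1\otimes\overline{\chi_2}\chi^{-1})\\
&\quad\times\int_{\Gu}h^\sharp(\pi,\chi_0)\,\gamma(\tfrac12,\pi\otimes\chi)\,d\pi\,d\chi.
\end{align*}
Each integral converges absolutely in the order written, and the $\chi$-integrands are holomorphic in the strips allowed for $\sigma$.
\end{theorem}

\begin{remark}
The ranges in \cite[Theorem 2]{BJN} are printed with $\vartheta_1$, which equals $\delta$ when $\Re\chi_2\geq0$. Otherwise $\delta$ is the correct bound in (1), as the second $\gamma$-factor can have a pole on $\Re\chi=\delta$. The condition $\sigma>-\Re\chi_0$ is automatic for unitary $\chi_0$, and in general it is needed for convergence at $y=1$.
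\end{remark}

The proof of Theorem \ref{thm1} rests on the fact that all $\pi\in\Gu$ act on one Hilbert space $L^2(F^\times)$, so that a fixed $u\in C_c^\infty(F^\times)$ is a vector in all of them at once. The average
\[
T_u\phi(g):=\int_{F^\times}\phi(a(t)g)\overline{u(t)}\,\dm t
\]
therefore turns every Whittaker function into a matrix coefficient. It also turns a test function on $(N,\psi)\backslash G$ into an integrable function on $G$, and this function acts in every $\pi$ by an operator of rank at most one. The definition of $d\pi$ then gives a Parseval identity on $N\backslash G$, with the right normalization and with no regularized integrals. Both halves of the theorem follow by pairing $W_1\overline{f_2}$ with a test function.

The explicit calculations use the same two functional equations and the same Fourier transform as \cite{BJN}. The Parseval identity (Proposition \ref{parseval}) is the $L^2$ form of the Whittaker--Plancherel formula, and is not new as a statement. The closest earlier proofs are those of Sakellaridis--Venkatesh \cite[\S6.3]{SV} and Beuzart-Plessis \cite[\S2.14]{BP}. They also start from the Plancherel formula for the group, and proceed through regularized integrals of matrix coefficients over $N$. For $\SL_2(\mathbb{R})$ and $\SL_2(\mathbb{C})$ there are proofs by Bessel inversion \cite{BM,QY}. The identity \eqref{orth} that we use instead is the orthogonality relation of the affine group \cite{DM}, familiar from the theory of wavelets.

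\subsection{Global spectral decomposition}\label{sec13}
Now let $F$ be a number field and $\pi_1,\pi_2$ cuspidal automorphic representations of $\PGL_2$ over $F$. Let $S$ be a finite set of places outside which all places are finite and $F,\pi_1,\pi_2$ are unramified. Suppose that $\pi_{2,v}=\I(\chi_{2,v})$ for $v\in S$. Integrals $\int\cdots\,d\pi$ run over the cuspidal and unitary Eisenstein representations unramified outside $S$, with the measure of \S\ref{sec31}. A superscript $(S)$ omits the places in $S$. In particular $W_\pi^{(S)}(y)$ is the value at $a(y)$ of the normalized spherical Whittaker function outside $S$. Let $\rho$ be the residue of $\zeta_F^{(S)}$ at $1$. For $\pi=\I(\eta)$ we interpret $L^{(S)}(1,\pi,\Ad)$ as $\rho|L^{(S)}(1,\eta^2)|^2$. The formula of Theorem \ref{thm1}(1), taken at all $v\in S$, defines $h^\vee$ for every $h\in C_c^\infty(F_S^\times\times F_S^\times)$.

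\begin{theorem}\label{thm3}
There are constants $c_\pi$ such that
\[
\sum_{n_1-n_2=b}W^{(S)}_{\pi_1}(n_1)\overline{W^{(S)}_{\pi_2}(n_2)}\,h(n_1,n_2)=\int c_\pi W_\pi^{(S)}(b)\,h^\vee(\pi_S,b)\,d\pi
\]
for all $h\in C_c^\infty(F_S^\times\times F_S^\times)$ and all nonzero $S$-integers $b$. If $\pi_2$ is tempered at the places in $S$, then
$|c_\pi|=|L^{(S)}(\frac12,\pi_1\times\overline{\pi_2}\times\pi)|^{1/2}/L^{(S)}(1,\pi,\Ad)$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $h\in C_c^\infty(F_S^\times\times F_S^\times)$ have the form \eqref{defh}. Let $\chi$ and $\eta$ denote unitary Hecke characters unramified outside $S$, and put $V(\eta,\chi):=\int_{F_S^\times}H(y,\chi)\eta(y)\,\dm y$. Then
\begin{multline*}
\frac1\rho\int L^{(S)}(\tfrac12,\pi_1\otimes\chi\eta^{-1})L^{(S)}(\tfrac12,\overline{\pi_2}\otimes\eta)V(\eta,\chi)\,d\eta\\
=\mathcal{M}_1(\chi)+\mathcal{M}_w(\chi^{-1})+\int c_\pi L^{(S)}(\tfrac12,\pi\otimes\chi)\,h^\sharp(\pi_S,\chi)\,d\pi,
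\end{multline*}
where
\[
\mathcal{M}_g(\chi):=\frac{L^{(S)}(1,\pi_1\times\overline{\pi_2}\otimes\chi)}{L^{(S)}(2,\chi^2)}\int_{F_S^\times}W_1(a(z)g)\overline{W_2(a(z)g)}\chi(z)\,\dm z.
\]
Any poles of the two main terms at unitary $\chi$ cancel.
\end{theorem}

The deduction of Theorem \ref{thm3} is that of \cite{BH,BJN}, and is included for completeness. For Theorem \ref{thm4} we use the same torus period as \cite{BJN}, which goes back to \cite[\S4.5]{MV} and \cite{Ne}. In \cite{BJN} the term $\mathcal{M}_w$ is a residue, found by moving a contour in the Eisenstein spectrum and identified by a further local computation. We subtract the constant terms at both ends of the torus, in the spirit of \cite{Za} and \cite[\S4.3]{MV}. The two main terms then appear symmetrically, and no contour is moved.

\section{Local results}

Everything that we quote for Theorems \ref{thm1} and \ref{thm2} is collected in \S\S\ref{sec21}--\ref{sec22}. In \S\ref{sec23} we interpret the series \eqref{defhvee}, and in \S\ref{sec24} we prove the Parseval identity. The theorems follow in \S\S\ref{sec25}--\ref{sec26}.

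\subsection{Notation and measures}\label{sec21}
Let
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad w=\begin{pmatrix}&-1\\1&\end{pmatrix}.
\]
Let $N=n(F)$, $A=a(F^\times)$, and let $K$ be the standard maximal compact subgroup. The measure $dx$ is self-dual for $\widehat\beta(z):=\int_F\beta(x)\psi(xz)\,dx$, and $\dm y=dy/|y|$. We set
\begin{equation}\label{measure}
\int_{N\backslash G}f(g)\,dg=\int_F\int_{F^\times}f(a(y)wn(x))\,\frac{\dm y}{|y|}\,dx,\qquad\int_G=\int_{N\backslash G}\int_N.
\end{equation}
In the coordinates $a(y)k$, the first measure is a constant multiple of $|y|^{-1}\dm y\,dk$. For a character $\chi$ of $F^\times$ we write $|\chi|=|\cdot|^{\Re\chi}$ and $\widetilde u(\chi):=\int u(y)\chi(y)\,\dm y$. We abbreviate $\int_{\Re\chi=\sigma}$ to $\int_{(\sigma)}$, and normalize $d\chi$ by $u(y)=\int_{(\sigma)}\widetilde u(\chi)\chi^{-1}(y)\,d\chi$.

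The Plancherel measure is defined by
\begin{equation}\label{planch}
\int_G|f(g)|^2\,dg=\int\|\pi(f)\|_{\mathrm{HS}}^2\,d\pi\qquad(f\in L^1(G)\cap L^2(G)),
\end{equation}
see \cite[\S18.8]{Di}. This is the same normalization as $f(1)=\int\tr\pi(f)\,d\pi$. The measure is carried by the tempered representations, which are generic. We need nothing else about it.

\subsection{Representations and models}\label{sec22}
A representation $\pi\in\Gu$ is $\vartheta$-tempered, where $0\leq\vartheta<1/2$, if it is square-integrable or of the form $\I(\chi)$ with $|\Re\chi|\leq\vartheta$. Here $\I(\chi)$ consists of the smooth functions with $f(n(x)a(y)g)=\chi(y)|y|^{1/2}f(g)$. By $W\in\pi$ we always mean a smooth vector. We abbreviate
\[
W(y):=W(a(y)),\qquad\gamma_\pi(\chi):=\gamma(\tfrac12,\pi\otimes\chi).
\]
We use three standard facts about a single $\vartheta$-tempered $\pi$; see \cite{JL}, \cite[\S3]{JS}, \cite{Ja} and \cite[\S3.2]{MV}.
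\begin{itemize}
\item[(a)] \emph{Kirillov model.} Restriction to $A$ is injective on $\pi$, its image contains $C_c^\infty(F^\times)$, and $\langle W,W'\rangle:=\int W(y)\overline{W'(y)}\,\dm y$ is a $G$-invariant inner product. Note that $(\pi(n(x))W)(y)=\psi(xy)W(y)$.
\item[(b)] \emph{Growth.} For every real $c<1/2-\vartheta$, the quantity $\sup_{y,k}|y|^{-c}|W(a(y)k)|$ is finite. For archimedean $F$ it is a continuous seminorm on $\pi$.
\item[(c)] \emph{Functional equation.} For $|\Re\chi|<1/2-\vartheta$,
\begin{equation}\label{fe}
\int_{F^\times}(\pi(w)W)(y)\chi^{-1}(y)\,\dm y=\gamma_\pi(\chi)\widetilde W(\chi).
\end{equation}
In the region $\Re\chi<1/2-\vartheta$, the factor $\gamma_\pi$ is holomorphic and of polynomial growth on vertical lines.
\end{itemize}

For $W=u\in C_c^\infty(F^\times)$, both sides of \eqref{fe} are holomorphic for $\Re\chi<1/2-\vartheta$, so the identity persists there. Mellin inversion gives
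\begin{equation}\label{hankel}
(\pi(w)u)(y)=\int_{(\sigma)}\gamma_\pi(\chi)\widetilde u(\chi)\chi(y)\,d\chi\qquad(\sigma<\tfrac12-\vartheta).
\end{equation}
Since $\pi(w)$ is a unitary involution, we have $\gamma_\pi(\chi)\gamma_\pi(\chi^{-1})=1$, and $|\gamma_\pi(\chi)|=1$ for unitary $\chi$. For such $\chi$ it follows that $\overline{\gamma_\pi(\chi)}=\gamma_\pi(\overline\chi)$. Hence \eqref{hankel} with $\sigma=0$ shows that
\begin{equation}\label{real}
\overline{\pi(w)u}=\pi(w)\overline u.
\end{equation}

The only input that is uniform in $\pi$ is the bound
\begin{equation}\label{gammabound}
\gamma_\pi(\chi)\ll_\sigma1\qquad(\pi\text{ tempered},\ \Re\chi=\sigma\in[0,\tfrac12)),
\end{equation}
which is immediate from the definition of $\gamma_\pi(\chi)$ as an $\varepsilon$-factor times a ratio of $L$-factors. The $\varepsilon$-factor is $O_\psi(1)$ because $\sigma\geq0$. If $F$ has residue field of order $q$, the ratio has modulus at most $4(1-q^{\sigma-1/2})^{-2}$. If $F$ is archimedean, it is a product of at most four terms $\Gamma_{\mathbb{R}}(\frac12-\sigma+\overline\kappa)/\Gamma_{\mathbb{R}}(\frac12+\sigma+\kappa)$ with $\Re\kappa\geq0$, each of which is $O_\sigma(1)$ by Stirling's formula.

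\subsection{Projection to a Whittaker model}\label{sec23}
Let $\V$ be the space of smooth functions on $G$ such that
\[
\phi(n(x)g)=\psi(x)\phi(g),\qquad\phi(a(y)k)\ll_c|y|^c\quad\text{for every real }c<1-\delta.
\]
For archimedean $F$ we require the same of all right derivatives. For non-archimedean $F$ we require right invariance under an open subgroup. Let $\V_c\subset\V$ consist of the functions with compact support modulo $N$, and write $(\phi,\xi):=\int_{N\backslash G}\phi\overline\xi$. Since $\delta<1/2$, this pairing converges on $\V\times\V$. By (b), the function $W_1\overline{f_2}$ lies in $\V$.

\begin{lemma}\label{proj}
Let $\phi\in\V$, and let $\pi$ be $\vartheta$-tempered with $\delta+\vartheta<1/2$. Then $\phi_\pi:=\sum_{W\in\B(\pi)}(\phi,W)W$ converges absolutely in the space of smooth vectors, and
\begin{equation}\label{adjoint}
\langle\phi_\pi,W\rangle=(\phi,W)\qquad(W\in\pi).
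\end{equation}
\end{lemma}

\begin{proof}
By (b), $(\phi\overline W)(a(y)k)\ll\min(1,|y|^c)$ for some $c>1$. So $(\phi,W)$ converges absolutely and is continuous in $W$. For non-archimedean $F$ the sum is finite, by admissibility.

For archimedean $F$, let $\Delta=1-\sum X_i^2$ for an orthonormal basis $X_i$ of $\mathrm{Lie}(K)$. It acts on $W\in\B(\pi)$ by a scalar $\lambda_W\geq1$, and $\sum\lambda_W^{-2}<\infty$ because each $K$-type occurs at most once. The norms $\|\Delta^dW\|$ define the topology of $\pi$, because the Casimir operator of $G$ acts by a scalar. Thus there is a $d$ such that $(\phi,W)=\lambda_W^{-m}(\Delta^m\phi,W)\ll_m\lambda_W^{d-m}$ for all $m$, and the sum converges.

In either case \eqref{adjoint} holds on the span of $\B(\pi)$, hence on $\pi$.
\end{proof}

By \eqref{adjoint} and the invariance of $dg$, the map $\phi\mapsto\phi_\pi$ commutes with $K$ and, for archimedean $F$, with $\mathrm{Lie}(G)$. The definition \eqref{defhvee} now reads
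\[
h^\vee(\pi,y)=(W_1\overline{f_2})_\pi(y).
\]

\subsection{Whittaker functions and matrix coefficients}\label{sec24}

\begin{prop}\label{parseval}
For $\phi,\xi\in\V$ we have $(\phi,\xi)=\int\langle\phi_\pi,\xi_\pi\rangle\,d\pi$.
\end{prop}

\begin{proof}
Suppose first that $\phi\in\V_c$, and let $u,v\in C_c^\infty(F^\times)$. As $a(t)n(x)=n(tx)a(t)$, we have
\[
T_u\phi(n(x)g)=\int_F\phi(a(t)g)\,\overline{u(t)}\,|t|^{-1}\,\psi(tx)\,dt.
\]
This is the Fourier transform of a test function. It is therefore a Schwartz function of $x$, locally uniformly in $g$. Since $T_u\phi$ has compact support modulo $N$, it lies in $L^1(G)\cap L^2(G)$. If $\xi$ is any smooth function with $\xi(n(x)g)=\psi(x)\xi(g)$, then Parseval's formula on $F$ gives
\[
\int_F(T_u\phi\,\overline{T_v\xi})(n(x)g)\,dx=\int_{F^\times}(\phi\overline\xi)(a(t)g)\,v(t)\overline{u(t)}\,\frac{\dm t}{|t|}.
\]
Integrate over $g\in N\backslash G$. By \eqref{measure}, left translation by $a(t)$ multiplies this integral by $|t|$, so
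\begin{equation}\label{orth}
\int_GT_u\phi\,\overline{T_v\xi}\,dg=\langle v,u\rangle\,(\phi,\xi).
\end{equation}

Take $\xi=W\in\pi$ with $\pi$ tempered. Then $T_vW(g)=\langle\pi(g)W,v\rangle$, and the complex conjugate of \eqref{orth} becomes $\langle\pi(\overline{T_u\phi})W,v\rangle=\langle W,\phi_\pi\rangle\langle u,v\rangle$. In other words,
\begin{equation}\label{rankone}
\pi(\overline{T_u\phi})W=\langle W,\phi_\pi\rangle\,u.
\end{equation}
If $\|u\|=1$, this operator has Hilbert--Schmidt norm $\|\phi_\pi\|$. Now \eqref{orth} with $\xi=\phi$, $v=u$, together with \eqref{planch}, gives
\[
(\phi,\phi)=\int_G|T_u\phi|^2\,dg=\int\|\phi_\pi\|^2\,d\pi.
\]

For general $\phi\in\V$, multiply by cutoffs to obtain $\phi_n\in\V_c$ with $|\phi_n|\leq|\phi|$ and $\phi_n\to\phi$ pointwise. By \eqref{adjoint} and dominated convergence, $\langle(\phi_n)_\pi,W\rangle\to\langle\phi_\pi,W\rangle$ for all $W\in\pi$. This has two consequences. First, $\pi\mapsto\phi_\pi\in L^2(F^\times)$ is measurable, as $\langle u,\phi_\pi\rangle=\lim\tr\pi(\overline{T_u\phi_n})$ by \eqref{rankone}. Second, $\|\phi_\pi\|\leq\liminf\|(\phi_n)_\pi\|$, so $\int\|\phi_\pi\|^2\,d\pi\leq(\phi,\phi)$ by Fatou's lemma. Thus $\phi\mapsto(\phi_\pi)_\pi$ is a linear contraction on $\V$ for the $L^2$-norms. It is isometric on the dense subspace $\V_c$, hence on $\V$. Polarization completes the proof.
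\end{proof}

Smoothness improves square-integrability in $\pi$ to integrability. The argument is an elementary form of the usual factorization of smooth vectors.

\begin{lemma}\label{integrable}
For $\phi\in\V$, both $\int\|\phi_\pi\|\,d\pi$ and $\int\sup_{y\in F^\times}|\phi_\pi(y)|\,d\pi$ are finite.
\end{lemma}

\begin{proof}
Let $G'$ be $G$ or $A$. We claim that there are finitely many $\phi_j\in\V$ and bounded compactly supported functions $e_j$ on $G'$, independent of $\pi$, such that
\begin{equation}\label{factor}
\phi_\pi=\sum_j\pi(e_j)(\phi_j)_\pi.
\end{equation}
For non-archimedean $F$, average over a compact open subgroup of $G'\cap K$ that fixes $\phi$. For archimedean $F$, integration by parts gives
\[
W=\int_0^1\pi(\exp tX)\big(W-(1-t)XW\big)\,dt\qquad(W\in\pi,\ X\in\mathrm{Lie}(G')).
\]
Apply this successively for the members of a basis $X_1,\dots,X_d$, chosen so short that $\exp(t_1X_1)\cdots\exp(t_dX_d)$ defines a chart on a neighbourhood of $[0,1]^d$. This yields \eqref{factor}, the $\phi_j$ being derivatives of $\phi$.

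With $G'=G$, the Cauchy--Schwarz inequality, \eqref{planch} and Proposition \ref{parseval} give
\[
\int\|\phi_\pi\|\,d\pi\leq\sum_j\int\|\pi(e_j)\|_{\mathrm{HS}}\,\|(\phi_j)_\pi\|\,d\pi\leq\sum_j\|e_j\|_{L^2(G)}(\phi_j,\phi_j)^{1/2}.
\]
With $G'=A$ we get $|\phi_\pi(y)|\leq\sum_j\|e_j\|_{L^2(A)}\|(\phi_j)_\pi\|$, so the second assertion follows from the first.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec25}
Let $\phi=W_1\overline{f_2}$ and $\mu=\overline{\chi_2}$. Put
\[
\Phi(t,z):=\frac{h(t,t-z)\,\mu(1-z/t)}{|t(t-z)|^{1/2}},\qquad
Q(\chi,z):=\gamma(0,\pi_1\otimes\mu^{-1}\chi)\,\widetilde\Phi(\chi,z),
\]
where the Mellin transform is taken in $t$. Let $\widehat Q(\chi,x)$ be the Fourier transform of $Q$ in $z$. Extended by zero to $t=z$, the function $\Phi$ lies in $C_c^\infty(F^\times\times F)$. By (c), $Q$ is therefore holomorphic for $\Re\chi<1-\delta$. On each vertical line in this region, $Q$ and $\widehat Q$ decay rapidly in both variables jointly.

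\begin{lemma}\label{bruhat}
For $\Re\chi<1-\delta$ and $x\in F$ we have, with absolute convergence,
\[
\int_{F^\times}\phi(a(y)wn(x))\chi^{-1}(y)\,\dm y=\widehat Q(\chi,x).
\]
\end{lemma}

\begin{proof}
We first check the well-known formula
\begin{equation}\label{ftwo}
f_2(wn(x))=\int_FW_2(s)\chi_2(s)|s|^{-1/2}\psi(xs)\,ds.
\end{equation}
The right side is a Schwartz function of $x$, so it equals $f(wn(x))$ for a smooth vector $f\in\I(\chi_2)$ that vanishes on $NA$. The Jacquet integral of $f$ at $a(y)$ converges absolutely. Since $wn(x)a(y)=a(1/y)wn(x/y)$, it equals $|y|^{1/2}\chi_2^{-1}(y)\int f(wn(x))\psi(-xy)\,dx=W_2(y)$. Hence $f=f_2$.

Next, $\phi(a(y)wn(x))=\mu(y)|y|^{1/2}\,\overline{f_2(wn(x))}\,W_1(a(y)wn(x))$. Apply \eqref{fe} to the test function $\psi(x\,\cdot)W_1\in\pi_1$ and the character $\mu^{-1}\chi|\cdot|^{-1/2}$, whose real part is less than $1/2-\vartheta_1$. The integral in the lemma becomes
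\[
\gamma(0,\pi_1\otimes\mu^{-1}\chi)\,\overline{f_2(wn(x))}\int_{F^\times}W_1(t)\psi(xt)(\mu^{-1}\chi)(t)|t|^{-1/2}\,\dm t.
\]
Insert \eqref{ftwo} and put $s=t-z$.
\end{proof}

\begin{proof}[Proof of \textup{(1)}]
Let $u\in C_c^\infty(F^\times)$, and let $W\in\pi$ restrict to $\overline u$ on $A$. By \eqref{real} and \eqref{hankel},
\[
\overline{W(a(y)wn(x))}=\int_{(\sigma)}\gamma_\pi(\chi)\chi(y)\int_{F^\times}u(z)\psi(-xz)\chi(z)\,\dm z\,d\chi.
\]
Insert this into $\int\phi_\pi(z)u(z)\,\dm z=(\phi,W)$, written in the coordinates \eqref{measure}. For fixed $x$ the integral over $(y,\chi)$ converges absolutely, because $1-\sigma<1-\delta$ and the $z$-integral decays rapidly in $\chi$. Lemma \ref{bruhat} evaluates the $y$-integral, and we obtain
\[
\int_{F^\times}\phi_\pi(z)u(z)\,\dm z=\int_F\int_{(\sigma)}\int_{F^\times}\gamma_\pi(\chi)\,\widehat Q(\chi^{-1}|\cdot|,x)\,u(z)\psi(-xz)\chi(z)\,\dm z\,d\chi\,dx.
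\]
The triple integral converges absolutely, and Fourier inversion evaluates the $x$-integral. As $u$ is arbitrary, we get the following identity of continuous functions of $z\in F^\times$:
\begin{equation}\label{forward}
h^\vee(\pi,z)=\int_{(\sigma)}\gamma_\pi(\chi)\,\gamma(1,\pi_1\otimes\mu^{-1}\chi^{-1})\,\chi(z)\widetilde\Phi(\chi^{-1}|\cdot|,z)\,d\chi.
\end{equation}
The integrand is holomorphic in the stated strip and decays rapidly. Finally, the substitution $t\mapsto zt$ gives
\[
\chi(z)\widetilde\Phi(\chi^{-1}|\cdot|,z)=\int_{F^\times}h\big(zt,z(t-1)\big)\chi^{-1}(t)\,\mu\Big(\frac{t-1}t\Big)\Big|\frac t{t-1}\Big|^{1/2}\dm t,
\]
where the integrand has compact support in $F^\times\setminus\{1\}$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Fix $0<\sigma<1/2$. By \eqref{gammabound} and Lemma \ref{integrable}, the integral
\[
P(\chi,z):=\int h^\vee(\pi,z)\gamma_\pi(\chi)\,d\pi\qquad(\Re\chi=\sigma,\ z\in F^\times)
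\]
converges absolutely and defines a bounded continuous function. Given $\alpha\in C_c^\infty(F^\times)$ and $\beta\in C_c^\infty(F)$, let $\xi\in\V_c$ be supported on the open Bruhat cell, with $\xi(a(y)wn(x))=|y|\,\overline{\alpha(y)\beta(x)}$. We compute both sides of Proposition \ref{parseval}.

Mellin inversion for $\alpha$ and Lemma \ref{bruhat} give
\begin{align*}
(\phi,\xi)&=\int_F\int_{F^\times}\phi(a(y)wn(x))\alpha(y)\beta(x)\,\dm y\,dx\\
&=\int_{(\sigma)}\int_FQ(\chi,z)\,\widetilde\alpha(\chi)\widehat\beta(z)\,dz\,d\chi.
\end{align*}
On the other side, $\langle\phi_\pi,\xi_\pi\rangle=(\phi_\pi,\xi)$ by \eqref{adjoint} for $\xi$. Using \eqref{real} and the self-adjointness of $\pi(w)$, we find
\[
(\phi_\pi,\xi)=\int_F\beta(x)\big\langle\pi(wn(x))\phi_\pi,\overline\alpha\big\rangle\,dx=\int_{F^\times}\phi_\pi(z)\widehat\beta(z)(\pi(w)\alpha)(z)\,\dm z.
\]
Insert \eqref{hankel} and integrate over $\pi$ to get
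\[
\int\langle\phi_\pi,\xi_\pi\rangle\,d\pi=\int_{(\sigma)}\int_F\frac{\chi(z)}{|z|}P(\chi,z)\,\widetilde\alpha(\chi)\widehat\beta(z)\,dz\,d\chi.
\]
Here Fubini's theorem applies by \eqref{gammabound}, Lemma \ref{integrable} and the local integrability of $|z|^{\sigma-1}$.

The difference $Q(\chi,z)-\chi(z)|z|^{-1}P(\chi,z)$ is continuous for $z\neq0$, is $O(1+|z|^{\sigma-1})$, and integrates to zero against every $\widetilde\alpha(\chi)\widehat\beta(z)$. The Fourier transform is injective on tempered distributions, so the difference vanishes. Since $\gamma(1,\pi_1\otimes\mu\chi^{-1})\gamma(0,\pi_1\otimes\mu^{-1}\chi)=1$ and $\sigma$ was arbitrary, we have shown that
\begin{equation}\label{backward}
\gamma(1,\pi_1\otimes\mu\chi^{-1})\int h^\vee(\pi,z)\gamma_\pi(\chi)\,d\pi=|z|\chi^{-1}(z)\widetilde\Phi(\chi,z)\qquad(0<\Re\chi<\tfrac12),
\end{equation}
any singularity on the left being removable.

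Take $z=y_1-y_2$. By \eqref{backward}, the $\chi$-integrand in the theorem is $|z|\chi^{-1}(y_1)\widetilde\Phi(\chi,z)$. This is entire and decays rapidly on vertical lines. Its integral is
\[
|z|\,\Phi(y_1,z)=\frac{|y_1-y_2|\,\mu(y_2/y_1)}{\sqrt{|y_1y_2|}}\,h(y_1,y_2),
\]
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec26}
Note that $\Phi(t,t(1-y))=h(t,ty)\mu(y)|y|^{-1/2}|t|^{-1}$.

\begin{proof}[Proof of \textup{(1)}]
Integrate \eqref{forward} against $\chi_0(z)\,\dm z$. The integral over $(\chi,z)$ converges absolutely, since $\sigma+\Re\chi_0>0$. The substitution $z=t(1-y)$ turns $\iint\Phi(t,z)(\chi_0\chi)(z)\chi^{-1}(t)|t|\,\dm z\,\dm t$ into the stated $y$-integral, which is holomorphic for $\Re(\chi_0\chi)>0$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We claim that $\int\||\cdot|^c\phi_\pi\|\,d\pi<\infty$ for all $\phi\in\V$ and $c>-1/2$. For $c\geq0$ this follows from Lemma \ref{integrable}. Indeed, for archimedean $F$ multiplication by a polynomial is a derivative along $N$. For non-archimedean $F$, all $\phi_\pi$ are fixed by one open subgroup of $N$, hence supported in one bounded subset of $F$. For $-1/2<c<0$, the Mellin--Parseval formula, \eqref{fe} and \eqref{gammabound} give $\||\cdot|^c\phi_\pi\|\ll\||\cdot|^{-c}\pi(w)\phi_\pi\|$, and we apply the previous case to $\phi(\cdot\,w)$.

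Using the claim with $c=\Re\chi_0\pm\varepsilon$ and the Cauchy--Schwarz inequality, we see that $\iint|h^\vee(\pi,z)\chi_0(z)|\,\dm z\,d\pi<\infty$. So we may integrate \eqref{backward} against $\chi_0(z)\,\dm z$:
\[
\gamma(1,\pi_1\otimes\mu\chi^{-1})\int h^\sharp(\pi,\chi_0)\gamma_\pi(\chi)\,d\pi=\int_F(\chi_0\chi^{-1})(z)\widetilde\Phi(\chi,z)\,dz.
\]
As $\Re(\chi_0\chi^{-1})>-1$, the right side converges absolutely, is holomorphic, and decays rapidly in $\chi$. By Mellin inversion, its integral against $\chi(1-y)\,d\chi$ is
\[
\int_F\chi_0(z)\,\Phi\Big(\frac z{1-y},z\Big)\,dz=\chi_0(1-y)|1-y|\,\mu(y)|y|^{-1/2}H(y,\chi_0).\qedhere
\]
\end{proof}

\section{Global results}

We return to the setting of \S\ref{sec13}, with $\psi$ a nontrivial character of $\mathbb{A}/F$ unramified outside $S$. All local components that occur are $7/64$-tempered \cite{BB}, so the local results apply to them.

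\subsection{Spectral decomposition}\label{sec31}
On $[G]=G(F)\backslash G(\mathbb{A})$ we use the Tamagawa measure. It is the product of the measures \eqref{measure}, and gives $\prod_{v\notin S}K_v$ volume $\zeta_F^{(S)}(2)^{-1}$. On $\mathbb{A}^\times$ we take $\rho^{-1}\prod_{v\in S}\dm y_v$ times the measure giving the units outside $S$ volume one. Let $d\eta$ be dual to the resulting measure on $[A]=\mathbb{A}^\times/F^\times$. For a function $\varphi$ on $[G]$, let $W_\varphi$ be its $\psi$-Whittaker coefficient and $\varphi_N$ its constant term, and write $\varphi(y)=\varphi(a(y))$.

We quote the spectral theorem in the following form; see \cite{GJ}, \cite[\S2]{MV} and, for these normalizations, \cite[\S8]{Ne}. For $\varphi\in\pi$ unramified outside $S$, put
\begin{equation}\label{norm}
\langle\varphi,\varphi\rangle_\pi:=\frac{L^{(S)}(1,\pi,\Ad)}{\zeta_F^{(S)}(2)}\int_{F_S^\times}|W_\varphi(y)|^2\,\dm y.
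\end{equation}
For cuspidal $\pi$ this equals $\frac12\int_{[G]}|\varphi|^2$. Let $d\pi$ be half the counting measure on cuspidal $\pi$, and $\frac12d\eta$ on $\pi=\I(\eta)$, where we discard the null set $\eta^2=1$. Let $\Psi$ be smooth on $[G]$, unramified outside $S$, and rapidly decaying with all its derivatives. Then
\begin{equation}\label{spec}
\Psi=\Psi_0+\int\Psi_\pi\,d\pi,
\end{equation}
absolutely and locally uniformly. Here $\Psi_0$ is a finite linear combination of characters $\omega\circ\det$, and $\Psi_\pi\in\pi$ is defined by $\langle\Psi_\pi,\varphi\rangle_\pi=\int_{[G]}\Psi\overline\varphi$. The constant term $(\Psi_\pi)_N(y)$ vanishes for cuspidal $\pi$, and is a linear combination of $|y|^{1/2}\eta^{\pm1}(y)$ for $\pi=\I(\eta)$. For each $d$ there is an integrable function $m(\pi)$ such that
\begin{equation}\label{cusp}
|(\Psi_\pi)_N(y)|\leq m(\pi)|y|^{1/2},\qquad|\Psi_\pi(y)-(\Psi_\pi)_N(y)|\leq m(\pi)|y|^{-d},
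\end{equation}
the first bound holding for all $y\in[A]$ and the second for $|y|\geq1$.

\subsection{Triple product formulae}\label{sec32}
Over a local field, put
\[
J(W_1,W_2,W):=\int_G\langle gW_1,W_1\rangle\overline{\langle gW_2,W_2\rangle\langle gW,W\rangle}\,dg.
\]
The next identity is due to Michel and Venkatesh \cite[Lemma 3.4.2]{MV}; see also \cite[\S5]{Hs}. We include the computation, which is another instance of \eqref{orth}, to fix the constant.

\begin{lemma}\label{triple}
Let $\chi_2$ be unitary, and let $\pi_1$ and $\pi$ be $\vartheta$-tempered with $\vartheta<1/4$. Then $J(W_1,W_2,W)=|(W_1\overline{f_2},W)|^2$ for all smooth vectors.
\end{lemma}

\begin{proof}
Write $g_x=wn(x)$ and $\phi=W_1\overline{f_2}$. The inner product $\int_Ff(g_x)\overline{f'(g_x)}\,dx$ on $\I(\chi_2)$ is invariant, hence proportional to the one in (a), and \eqref{ftwo} shows that they are equal. Insert $\langle gW_2,W_2\rangle=\int f_2(g_xg)\overline{f_2(g_x)}\,dx$ into $J$. The resulting double integral is majorized by a multiple of $\int_G\Xi^{3-4\vartheta-\varepsilon}<\infty$, where $\Xi$ is the Harish-Chandra function. Replacing $g$ by $g_x^{-1}g$ gives
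\[
J=\int_Ff_2(g_x)\int_GT_{u_x}\phi\,\overline{T_{v_x}W}\,dg\,dx,
\]
with $u_x(t)=W_1(a(t)g_x)\chi_2^{-1}(t)|t|^{-1/2}$ and $v_x(t)=W(a(t)g_x)$. The proof of \eqref{orth} still applies. Indeed, by (b) the two functions of $t$ to which Parseval's formula is applied lie in $L^1(F)\cap L^2(F)$, and $\langle v_x,u_x\rangle$ and $(\phi,W)$ converge absolutely. It remains to note that $\int_Ff_2(g_x)\langle v_x,u_x\rangle\,dx=\overline{(\phi,W)}$ by \eqref{measure}.
\end{proof}

Now let $\varphi_1\in\pi_1$, $\varphi_2\in\pi_2$ and $\varphi\in\pi$ be factorizable and unramified outside $S$. Let $W_1,W_2,W$ be the restrictions of their Whittaker functions to $G(F_S)$, and put $\Psi=\varphi_1\overline{\varphi_2}$. Local pairings are now taken over $F_S$.

The invariant form $(W_1\overline{f_2},W)$ is nonzero, because $W_1(a(\cdot)w)$, $W(a(\cdot)w)$ and $f_2(wn(\cdot))$ can be arbitrary test functions. Continuous invariant trilinear forms on irreducible representations of $\PGL_2(F_v)$ are unique up to a scalar \cite{Pr,Lo}. Hence
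\[
\int_{[G]}\Psi\overline\varphi=\ell_\pi\,(W_1\overline{f_2},W)
\]
with $\ell_\pi$ independent of the vectors. By \eqref{norm} and \eqref{adjoint}, this says that
\begin{equation}\label{component}
W_{\Psi_\pi}(y)=c_\pi W_\pi^{(S)}(y)\,h^\vee(\pi_S,y_S)\quad(y\in\mathbb{A}^\times),\qquad c_\pi:=\frac{\zeta_F^{(S)}(2)\,\ell_\pi}{L^{(S)}(1,\pi,\Ad)}.
\end{equation}

To find $|\ell_\pi|$ we use the identity
\begin{equation}\label{ichino}
\Big|\int_{[G]}\Psi\overline\varphi\Big|^2=\frac{L^{(S)}(\frac12,\pi_1\times\overline{\pi_2}\times\pi)}{\zeta_F^{(S)}(2)^2}\,J(W_1,W_2,W).
\end{equation}
For cuspidal $\pi$ this is Ichino's formula \cite{Ic}. With $(\pi_3,\varphi_3,W_3)=(\pi,\varphi,W)$ and our measures, that formula reads
\[
\frac{|\int_{[G]}\Psi\overline\varphi|^2}{\prod_i\int_{[G]}|\varphi_i|^2}=\frac{\zeta_F^{(S)}(2)\,L^{(S)}(\frac12,\pi_1\times\overline{\pi_2}\times\pi)}{8\prod_iL^{(S)}(1,\pi_i,\Ad)}\cdot\frac{J(W_1,W_2,W)}{\prod_i\|W_i\|^2},
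\]
and we insert \eqref{norm}. If instead $\varphi$ is the Eisenstein series of $f\in\I(\eta)$, normalized spherical outside $S$, then Rankin--Selberg unfolding gives
\[
\int_{[G]}\Psi\overline\varphi=\frac{L^{(S)}(\frac12,\pi_1\times\overline{\pi_2}\otimes\eta^{-1})}{\zeta_F^{(S)}(2)L^{(S)}(1,\eta^{-2})}\,(W_1\overline{f_S},W_2).
\]
The Jacquet integral of $f_S$ is $L^{(S)}(1,\eta^2)W$. So \eqref{ichino} follows from Lemma \ref{triple} with the roles of $\pi_2$ and $\pi$ exchanged.

If $\pi_2$ is tempered at the places in $S$, then \eqref{ichino} and Lemma \ref{triple} give
\begin{equation}\label{constant}
|\zeta_F^{(S)}(2)\,\ell_\pi|^2=L^{(S)}(\tfrac12,\pi_1\times\overline{\pi_2}\times\pi).
\end{equation}

\subsection{Shifted convolution sums: proof of Theorem \ref{thm3}}
By (a), every product $h$ of local test functions arises from forms $\varphi_1,\varphi_2$ as in \S\ref{sec32}. Multiplying their Fourier expansions shows that the left side of the theorem is $W_\Psi(b)$.

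The function $\Psi$ depends continuously and multilinearly on the factors of $h$. By the kernel theorem, $h\mapsto\Psi$ extends to a continuous linear map from $C_c^\infty(F_S^\times\times F_S^\times)$ to the class of functions allowed in \eqref{spec}. The formula for $W_\Psi(b)$ and, for each $\pi$, the formula \eqref{component} persist by continuity.

Since $W_{\Psi_0}=0$, the expansion \eqref{spec} gives $W_\Psi(b)=\int W_{\Psi_\pi}(b)\,d\pi$. The theorem now follows from \eqref{component} and \eqref{constant}.\qed

\subsection{Moments of \texorpdfstring{$L$}{L}-functions: proof of Theorem \ref{thm4}}
Let again $\Psi=\varphi_1\overline{\varphi_2}$. For a function $\varphi$ on $[G]$, put $\varphi^w(g)=\varphi(gw)$ and
\[
R\varphi(y):=\varphi(y)-\varphi_N(y)-(\varphi^w)_N(1/y).
\]
Since $\varphi(y)=\varphi^w(1/y)$, we have $R\varphi(y)=R(\varphi^w)(1/y)$. The bounds \eqref{cusp} for $\Psi$ and $\Psi^w$ therefore give $R\Psi_\pi(y)\ll m(\pi)\min(|y|,|y|^{-1})^{1/2}$. Hence, by \eqref{spec} and Fubini's theorem,
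\begin{equation}\label{both}
\int_{[A]}R(\Psi-\Psi_0)\,\chi=\int\Big(\int_{[A]}R\Psi_\pi\,\chi\Big)d\pi\qquad(|\Re\chi|<\tfrac12),
\end{equation}
and both sides are holomorphic in this strip.

To evaluate them, let $\int^*f\chi$ denote the sum of the meromorphic continuations to this strip of $\int_{|y|\leq1}f\chi$, from the right, and of $\int_{|y|\geq1}f\chi$, from the left, whenever these exist. This is linear in $f$, and equals $\int_{[A]}f\chi$ if the latter converges absolutely in the strip. It vanishes if $f$ is a character. Indeed, both halves are then zero unless $f\chi=|\cdot|^s$, in which case they are the same multiple of $1/s$ and $-1/s$.

On the right of \eqref{both}, the term $(\Psi_\pi^w)_N(1/y)$ is a combination of characters and may be dropped. For large $\Re\chi$, the integral of $\Psi_\pi-(\Psi_\pi)_N$ against $\chi$ unfolds to $\int_{\mathbb{A}^\times}W_{\Psi_\pi}\chi$. By \eqref{component} and continuation, we get for unitary $\chi$ that
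\[
\int_{[A]}R\Psi_\pi\,\chi=\rho^{-1}c_\pi L^{(S)}(\tfrac12,\pi\otimes\chi)\,h^\sharp(\pi_S,\chi).
\]

On the left of \eqref{both}, $R\Psi_0=-\Psi_0$ may be dropped for the same reason. This leaves
\[
\int_{[A]}\Psi\chi-\int^*\Psi_N\,\chi-\int^*(\Psi^w)_N\,\chi^{-1}.
\]
For large $\Re\chi$, the integral $\int_{[A]}\Psi_N\chi$ unfolds to $\int_{\mathbb{A}^\times}W_{\varphi_1}\overline{W_{\varphi_2}}\chi=\rho^{-1}\mathcal{M}_1(\chi)$. This continues meromorphically by Rankin--Selberg theory, and the part $|y|\geq1$ is entire. So $\int^*\Psi_N\chi=\rho^{-1}\mathcal{M}_1(\chi)$, and likewise $\int^*(\Psi^w)_N\chi^{-1}=\rho^{-1}\mathcal{M}_w(\chi^{-1})$. Finally, Parseval's formula on $[A]$ and Hecke's unfolding give
\begin{align*}
\int_{[A]}\Psi\chi&=\int\Big(\int_{[A]}\varphi_1\chi\eta^{-1}\Big)\Big(\int_{[A]}\overline{\varphi_2}\,\eta\Big)d\eta\\
&=\rho^{-2}\int L^{(S)}(\tfrac12,\pi_1\otimes\chi\eta^{-1})L^{(S)}(\tfrac12,\overline{\pi_2}\otimes\eta)V(\eta,\chi)\,d\eta.
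\end{align*}
Multiplying \eqref{both} by $\rho$ yields the stated identity. The sum $\mathcal{M}_1(\chi)+\mathcal{M}_w(\chi^{-1})$ is holomorphic at unitary $\chi$, because \eqref{both} and $\int_{[A]}\Psi\chi$ are.\qed

\end{document}
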